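# Two-loop anomalous dimensions of conformally coupled φ⁴ theory in AdS₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the third-order anomalous dimensions of all double-trace operators of conformally coupled $\phi^4$ theory in Euclidean AdS₄. The results are closed expressions for every twist and spin, including spin zero, for both boundary conditions, and they extend to the $O(N)$ model. The calculation rests on a one-dimensional integral for the conformal partial waves of an arbitrary scalar exchange. The formulas reproduce the two-loop running of the coupling at large twist and the lightcone bootstrap at large spin.

## 1 Introduction

The conformally coupled scalar with a quartic interaction is a standard test case for loop calculations in anti-de Sitter space. Its boundary operator $\mathcal O$ has dimension $\Delta=1$ or $\Delta=2$, and the interaction shifts the dimensions of the double-trace operators $\mathcal O\Box^n\partial^l\mathcal O$. The one-loop shifts at leading twist were found in [1,2]. Heckelbacher, Sachs, Skvortsov and Vanhove [3] gave them in closed form for all $n$ and $l$, and left the two-loop necklace and ice cream diagrams unevaluated.

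One-loop anomalous dimensions have also been obtained from crossing symmetry [4] and, recently, for all twists in AdS₃ [5]. Less is known at higher orders. Chains of bubbles can be handled with spectral functions [6,7]. Two-loop data are known in AdS₂ [8] and in supersymmetric theories [9]. For $\phi^4$ theory in AdS₅ the leading logarithms of the spin are known to all orders [10]. We have found no complete two-loop anomalous dimension for $\phi^4$ theory in AdS₄ in the literature, even at leading twist.

In this paper we obtain all of them. Let $g=\lambda/16\pi^2$, let $\eta=+1$ for $\Delta=1$ and $\eta=-1$ for $\Delta=2$, and put

$$m=n+\Delta-1,\quad L=l+2m,\quad x=l(l+1),\quad X=L(L+1),\quad D=X-x .\tag{1.1}$$

The dimension of the operator is $L+2+g\gamma^{(1)}+g^2\gamma^{(2)}+g^3\gamma^{(3)}+\dots$. For $l>0$ and $m>0$ we find

$$\begin{aligned}\gamma^{(3)}_{n,l}={}&\frac{2-\Lambda-6\sigma}{x}+\frac{2-\Lambda+4\sigma}{X}-\frac3{x^2}-\frac3{X^2}\\&+\frac4D\Big[(2+\eta)Z-(1+2\eta)\sigma\Lambda+(1-\eta)\sigma(\sigma-2)+4(1+\eta)\zeta_2\sigma+\tfrac{2\eta}3(2\sigma^3+\sigma_3)\Big].\end{aligned}\tag{1.2}$$

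Here $\zeta_q=\zeta(q)$, $H_j$ is the harmonic number, $J=l+m$, and

$$\begin{gathered}\sigma=H_L-H_l,\qquad \sigma_3=\sum_{i=l+1}^L\frac1{i^3},\qquad \Lambda=H_J-2H_L+\sum_{i=1}^m\frac2{2i-1},\\ Z=\sum_{i=1}^m\Big(\frac2{2i-1}-\frac2{J+i}\Big)\big(H_{J+i}+H_{J+i-1}-H_{J-i+1}-H_{J-i}\big).\end{gathered}\tag{1.3}$$

The remaining cases, $l=0$ and $m=0$, are given in (5.7)–(5.9).

The derivation is at the usual level of perturbative field theory. The necklace is computed directly. The ice cream diagram is fixed by unitarity and power counting, following the method of [4].

One qualification is needed. For $n\ge\Delta$ the double-trace operators are degenerate with multi-trace operators. Our formulas then give the average weighted by OPE coefficients, which is the quantity that the four-point function determines [10]. For $n<\Delta$ there is no degeneracy.

Section 2 sets up invariant kernels and their spectral functions. Section 3 derives the partial wave formula, and section 4 finds the one- and two-loop kernels. Section 5 contains the anomalous dimensions and their checks, and section 6 lists open problems. The integrals are evaluated in two appendices.

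## 2 Propagators and invariant kernels

We set the AdS radius to one. For two points with radial coordinates $z,z'$ and boundary separation $\vec x$, let $y$ be the hyperbolic cosine of their distance, and define

$$t=\frac{y-1}{y+1}=\frac{\vec x^2+(z-z')^2}{\vec x^2+(z+z')^2},\qquad \xi=\frac{y-1}2=\frac t{1-t}.\tag{2.1}$$

The conformally coupled propagator is

$$G=\frac1{8\pi^2}\Big(\frac1{y-1}+\frac\eta{y+1}\Big).\tag{2.2}$$

We write any invariant kernel as $-\partial_yf/4\pi^2$, with $f\to0$ as $y\to\infty$, and call $f$ its *profile*. The propagator of dimension $k+2$ has as its profile the Legendre function $Q_k(y)$. In particular $Q_0=-\frac12\log t$.

Now let $L$ be complex. The spherical function of dimension $L+2$ is $2P_L'(y)/X$, and the measure is $2\pi^2(y^2-1)dy$. After one integration by parts, the spectral function of the kernel is

$$\tilde f(L)=\int_1^\infty dy\,f\,P_L(y).\tag{2.3}$$

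It is invariant under $L\to-1-L$, and convolution of kernels multiplies spectral functions. The bulk delta function has profile $\frac12\delta(t)$ and $\tilde f=1$. We also have $\tilde Q_k=1/(k(k+1)-X)$. The operator $\mathcal D=(1-t)^2\partial_tt\partial_t$ acts on $\tilde f$ as multiplication by $X$.

Ultraviolet divergences appear as terms $t^{-1}\log^qt$ in a profile. We renormalise by reading them as plus distributions,

$$\int_0^1dt\,t^{-1}\log^qt\equiv0 .\tag{2.4}$$

This is AdS invariant and defines our coupling $g$.

We will use the transforms

$$\xi^{-1-\epsilon}\mapsto\frac{2\Gamma(-\epsilon)\Gamma(1+L+\epsilon)\Gamma(\epsilon-L)}{\Gamma(1+\epsilon)\Gamma(1+L)\Gamma(-L)},\qquad(1+\xi)^{-1-\epsilon}\mapsto\frac{2\Gamma(1+L+\epsilon)\Gamma(\epsilon-L)}{\Gamma(1+\epsilon)^2}.$$

Write $H=H_L=\psi(L+1)+\gamma_E$, $\varphi=2H+\pi\cot\pi L$ and $\varsigma=-\pi/\sin\pi L$. Dropping the pole in $\epsilon$ is the same as (2.4), and the expansion in $\epsilon$ gives

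$$\frac1\xi\mapsto-2\varphi,\quad\frac1{1+\xi}\mapsto2\varsigma,\quad\frac{\log\xi}\xi\mapsto\varphi^2+\varsigma^2,\quad\frac{\log(1+\xi)}{1+\xi}\mapsto-2\varsigma\varphi .\tag{2.5}$$

## 3 Perturbative QFT in AdS

### 3.1 Witten diagrams

The interaction is $\lambda\phi^4/4!$. Through order $\lambda^3$, tadpoles and self-energy insertions are removed by fixing $\Delta$, the normalisation of $\mathcal O$ and the coupling. The remaining diagrams are the contact diagram, the bubble, the necklace and the ice cream.

Let $W_s[F]$ be the diagram in which legs 1, 2 meet at one bulk point, legs 3, 4 meet at another, and the two points are joined by the kernel with profile $F$. Define $W_t$ and $W_u$ by permuting the legs. We show in section 4 that through two loops the connected correlator has the form

$$-\lambda\big(W_{\rm contact}+W_s[F]+W_t[F]+W_u[F]\big).\tag{3.1}$$

### 3.2 Partial waves of an exchange diagram

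Let $c(L,l)$ be the coefficient of the $s$-channel partial wave of dimension $L+2$ and spin $l$. Write

$$c=c^{(0)}(1+\mathcal E),$$

where $c^{(0)}$ belongs to the generalised free field. Viewed as an integral operator on a pair of points, a four-point function is diagonal on three-point structures. Its eigenvalue is $c$ times a kinematic factor, which cancels in $c/c^{(0)}$ (see e.g. [11,12]). We put the third point at infinity, so that the pair carries momenta $\vec p$ and $-\vec p$.

After a Weyl rescaling to the flat half-space, the bulk-to-boundary propagator is $e^{-pz}/p$ for $\Delta=1$ and $e^{-pz}$ for $\Delta=2$. The two-point functions are $1/p$ and $-p$. We divide each pair of legs by one two-point function, so that the disconnected term becomes the identity. For both values of $\Delta$, the diagram $W_t[f]$ becomes

$$\frac1{pp'}\int\frac{d^3x\,dz\,dz'}{(zz')^2}\Big(\frac{-\partial_yf}{4\pi^2}\Big)e^{i(\vec p-\vec p\,')\cdot\vec x-(p+p')(z+z')} .\tag{3.2}$$

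Its eigenfunctions are $p^{L-1}Y_l(\hat p)$, with duals $p^{-L-2}Y_l^*(\hat p)$. We call the eigenvalue $E$.

Put $|\vec x|=r\sin\theta$ and $z+z'=r\cos\theta$. The radial momentum integrals are

$$\begin{aligned}I_\mu&=\int_0^\infty dp\,p^\mu j_l(p|\vec x|)e^{-p(z+z')}\\&=\frac{\sqrt\pi\,\Gamma(\mu+l+1)\sin^l\theta}{2^{l+1}\Gamma(l+\frac32)\,r^{\mu+1}}\,{}_2F_1\Big(\tfrac{l+1+\mu}2,\tfrac{l+1-\mu}2;l+\tfrac32;\sin^2\theta\Big).\end{aligned}$$

Taking the matrix element of (3.2) between an eigenfunction and its dual gives

$$E\int\frac{dp}p=\frac2\pi\int\frac{|\vec x|^2d|\vec x|\,dz\,dz'}{(zz')^2}\Big(\frac{-\partial_yf}{4\pi^2}\Big)I_LI_{-L-1}.\tag{3.3}$$

By Euler's transformation and Orr's product formula [13, §10.1], the two hypergeometric functions in $I_LI_{-L-1}$ multiply to

$$\cos\theta\;{}_3F_2\big(l+1-L,\,l+2+L,\,l+1;\,2l+2,\,l+\tfrac32;\,\sin^2\theta\big).$$

Next set $|\vec x|=\sqrt t\,r\sin\vartheta$ and $z-z'=\sqrt t\,r\cos\vartheta$, with $0<\vartheta<\pi$. Then $\sin^2\theta=t\sin^2\vartheta$, and the measure in (3.3) becomes $2t\,dy\,\sin^2\vartheta\,d\vartheta\,dr/\cos\theta$.

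The factors $\cos\theta$ cancel, and $\int dr/r$ cancels $\int dp/p$. The $\vartheta$ integral, done term by term, replaces the parameter $l+\frac32$ by $l+2$. An integration by parts in $t$ then leaves

$$E=\frac{\Gamma(L+l+1)\Gamma(l-L)}{2\pi^2(2l+1)!}\int_0^1dt\,f\,t^l\,{}_2F_1(l+1-L,l+2+L;2l+2;t).\tag{3.4}$$

The $t$- and $u$-channel diagrams together contribute $-\lambda E$ to $\mathcal E$. The contact diagram contributes half of this, with $f=\frac12\delta(t)$. The $s$-channel diagram gives $\tilde F(L)$ times the contact term. For the correlator (3.1) we therefore have

$$\mathcal E(L,l)=\frac{2\pi g}{\sin\pi(L-l)}\Big[\delta_{l,0}\big(1+\tilde F(L)\big)+\langle F\rangle_{L,l}\Big],\tag{3.5}$$

where

$$\langle f\rangle_{L,l}=4\int_0^1dt\,p\,f,\qquad p(t)=\frac{\Gamma(L+l+1)\,t^l\,{}_2F_1(l+1-L,l+2+L;2l+2;t)}{\Gamma(L-l+1)\,(2l+1)!}.\tag{3.6}$$

When $L-l$ is a positive integer, $p(t)$ is a polynomial.

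### 3.3 Poles and anomalous dimensions

Shift $\Delta$ by a small amount $\kappa$, which lifts the degeneracies. The order $g$ term of $\langle\mathcal O\mathcal O[\mathcal O^4]\rangle$ factorises through the two-point function of $\mathcal O$ with a triple-trace operator, so it vanishes. Higher-trace operators therefore enter the correlator only at order $g^4$.

The diagrams have no boundary divergences near $\Delta=1,2$ and are continuous in $\kappa$. We define $\gamma^{(1)},\gamma^{(2)},\gamma^{(3)}$ by the limit $\kappa\to0$. In the degenerate cases this limit is the weighted average mentioned in the introduction.

Put $\mu=(L-l)/2$. Up to factors that are finite and non-zero at the points we use, the free coefficient is [12]

$$c^{(0)}\propto\frac{\Gamma(1-\mu)\Gamma(\Delta-1-\mu)}{\Gamma(2-\Delta-\mu)} .$$

Near $\mu=m\ge1$, with $\nu=\mu-m$, it behaves as

$$\frac{\nu+\kappa}{\nu(\nu-\kappa)}=\frac2{\nu-\kappa}-\frac1\nu .\tag{3.7}$$

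The first pole is physical. The second is spurious, and cancels against a pole of the conformal block with $L$ and $l$ interchanged. For any correlator, its residue is a fixed kinematic multiple of $c(l,k)$, where $k=l+2m$ [14,15]. The two poles collide at $\kappa=0$, so the spurious one must be subtracted. For $m=0$, which occurs only for $\Delta=1$, there is no spurious pole.

Set $L=k+\varepsilon$ and $w=1+\delta_{m,0}$. For $m\ge1$, (3.7) shows that the subtraction leaves $c^{(0)}[2+\mathcal E(L,l)+\mathcal E(l,k)]$, up to regular terms. In all cases the physical singularity is thus $h(\varepsilon)/\varepsilon^2$ times a regular non-zero function, with

$$h(\varepsilon)=\frac\varepsilon w+g\Big[\delta_{l,0}\big(1+\tilde F(k+\varepsilon)\big)+\langle F\rangle_{k+\varepsilon,l}\Big]+\frac\varepsilon2(1-\delta_{m,0})\,\mathcal E(l,k).\tag{3.8}$$

This must be the expansion of a simple pole at $\varepsilon=\gamma$. That is, $h=\alpha\varepsilon^2/(\varepsilon-\gamma)+O(\varepsilon^2)$ for some constant $\alpha$. Writing $h=\sum_jh_j\varepsilon^j$, we obtain

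$$\gamma=h_0/h_1,\qquad h_{-1}=h_0^2/h_1,\qquad h_{-2}=h_0^3/h_1^2 .\tag{3.9}$$

At first order this gives the known result $\gamma^{(1)}=w\,\delta_{l,0}$.

## 4 Loop corrections to Witten diagrams

From here on we use

$$S_q=\sum_{i=1}^Li^{-q},\quad S_{-2}=\sum_{i=1}^L\frac{(-1)^i}{i^2},\quad\bar S_q=\sum_{i>l}i^{-q},\quad A(L)=\sum_{i\ge1}\frac{(-1)^{i-1}}{(L+i)^2},$$

and $C=\frac\pi2\cot\frac{\pi L}2$. For even $L$, $A=\frac12\zeta_2+S_{-2}$.

### 4.1 The one-loop diagram

The bubble is $\frac12\lambda^2G^2$. It contributes $F=-gf_B$, where $f_B$ is the profile of $8\pi^2G^2$:

$$f_B=\frac1{4\xi}+\frac1{4(1+\xi)}+\eta Q_0=\frac{1-t^2}{4t}-\frac\eta2\log t .\tag{4.1}$$

By (2.5) its spectral function is

$$B=\frac{\varsigma-\varphi}2-\frac\eta X=-H-C-\frac\eta X .\tag{4.2}$$

Near a double-trace pole $L=k$ we write $B=-w/\varepsilon+b_0+b_1\varepsilon+\dots$. For $k>0$,

$$b_0=-H-\frac\eta X,\qquad b_1=S_2-\frac{\zeta_2}2+\frac{\eta(2k+1)}{X^2}.\tag{4.3}$$

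For $k=0$ and $\eta=1$, $b_0=1$ and $b_1=-1-\zeta_2/2$.

For $l>0$, the integrals of appendix A give

$$\langle f_B\rangle=\frac1x+\frac1X+\frac{4\eta\sigma}D\quad(m>0),\qquad\langle f_B\rangle=\frac1x+\frac{2\bar S_2}{2l+1}\quad(m=0).\tag{4.4}$$

At spin zero we also need complex $L$. Appendix B shows that

$$\langle f_B\rangle_{L,0}=\tau(L)+\frac{\sin\pi L}\pi\,\omega(L),\qquad\mathcal E(0,k)=-2g^2\omega(k)+O(g^3)\quad(k>0),\tag{4.5}$$

where

$$\tau=1+\frac1X-2\Big(1-\frac{2\eta}X\Big)H,\qquad\omega=2\Big(1-\frac{2\eta}X\Big)A-\frac1X-\frac1{X^2}.\tag{4.6}$$

Let $\tau_k=\langle f_B\rangle_{k,0}$. This equals $\tau(k)$ for $k>0$. For $\eta=1$, the expansion of (4.5) about $L=0$ is

$$\langle f_B\rangle_{L,0}=1+2\zeta_2+(2\zeta_3-2\zeta_2-1)L+\dots,\tag{4.7}$$

so $\tau_0=1+2\zeta_2$.

Equation (3.9) now gives $\gamma^{(2)}=-w(\delta_{l,0}b_0+\langle f_B\rangle)$. For $l>0$ this agrees with [3]. For $l=0$ it reads

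$$\gamma^{(2)}_{n,0}=3H-1-\frac{4\eta H+1-\eta}X\quad(m>0),\qquad\gamma^{(2)}_{0,0}=-4-4\zeta_2\quad(\Delta=1).\tag{4.8}$$

This also agrees with [3], after the change of coupling described in section 5, with one exception. For $\Delta=1$, (4.8) has the numerator $6n^2+3n-2$ where [3] prints $6n^2-3n-2$. We take this to be a misprint.

### 4.2 Two-loop diagrams

At order $g^3$, the terms of the correlator with two or more powers of the OPE logarithm are determined by $h_{-1}$ and $h_{-2}$. By (3.9) these vanish for $l>0$. For $l=0$ they are

$$h_{-1}\big|_{g^3}=-2w(b_0+\tau_k),\qquad h_{-2}\big|_{g^3}=w^2 .\tag{4.9}$$

They fix the double discontinuity at this order.

In (3.8) only $\tilde F$ has poles in $\varepsilon$. The expression (3.1) therefore has the correct double discontinuity if

$$\tilde F=-gB+g^2(B^2+2V),\tag{4.10}$$

where $V$ has the polar part $-w\tau_k/\varepsilon$ at each double-trace pole and no other poles with $\operatorname{Re}L\ge-\frac12$. The term $B^2$ is exactly the necklace, so $2V$ accounts for the two ice cream diagrams of each channel.

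Two standard facts now identify (3.1) with the true correlator.

1. By power counting, the diagrams of four-dimensional $\phi^4$ theory have Regge spin zero up to logarithms. The same holds for (3.1) when $\tilde F$ grows logarithmically.
2. A crossing-symmetric correlator with no double discontinuity and Regge spin below one is a multiple of the contact diagram [14,16]. In Mellin space, it is an amplitude without poles that grows less than linearly.

The difference between (3.1) and the true correlator is thus a contact term of order $g^3$. We absorb it into the definition of $g$.

**The necklace.** Put $\hat B=(\varsigma-\varphi)/2$. By (2.5), $\hat B^2$ has the profile

$$\frac{\log\xi}{4\xi}+\frac{\log(1+\xi)}{4(1+\xi)} .$$

Division by $X$ amounts to inverting $\mathcal D$. The integration constants are fixed by $f=0$ at $t=1$ and by $\mathcal D\log t=\delta(t)$. This gives the profiles

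$$-\frac{\hat B}X:\ -\tfrac18\log^2t+\tfrac12\big(\zeta_2-\mathrm{Li}_2(t)\big),\qquad\frac1{X^2}:\ \tfrac12\big(\mathrm{Li}_2(1-t)+\zeta_2-\mathrm{Li}_2(t)\big).$$

Using $\zeta_2-\mathrm{Li}_2(t)=\mathrm{Li}_2(1-t)+\log t\log(1-t)$, the profile of $B^2$ is

$$\begin{aligned}f_N={}&\frac{1-t}{4t}\log t-\frac{1-t^2}{4t}\log(1-t)-\frac\eta4\log^2t\\&+(1+\eta)\,\mathrm{Li}_2(1-t)+\Big(\eta+\frac12\Big)\log t\log(1-t).\end{aligned}\tag{4.11}$$

**The ice cream.** The required poles of $V$ are those of a sum of propagators, in the spirit of the Källén–Lehmann expansion of the bubble [17]:

$$f_I=(1+\eta)(1+2\zeta_2)Q_0+\sum_{k=2,4,\dots}(2k+1)\,\tau(k)\,Q_k .\tag{4.12}$$

Let $\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_3$ be the sums of $(2k+1)Q_k$ over $k=2,4,\dots$ with the respective weights

$$1,\qquad H_k,\qquad\frac1{k(k+1)},\qquad\frac{H_k}{k(k+1)} .$$

The sum in (4.12) is $\Sigma_0-2\Sigma_1+\Sigma_2+4\eta\Sigma_3$. We use Heine's formula and an integral for $H_k$,

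$$\sum_{k\ge0}(2k+1)Q_k(y)P_k(y')=\frac1{y-y'},\qquad H_k=\frac12\int_{-1}^1dy'\,\frac{1-P_k(y')}{1-y'} .$$

Taking the part even in $k$ gives

$$\Sigma_0=\frac{1-t^2}{4t}+\frac12\log t,\qquad\Sigma_1=\frac{Q_0}{y^2-1}=-\frac{(1-t)^2}{8t}\log t .$$

The other two sums satisfy $\mathcal D\Sigma_2=\Sigma_0$ and $\mathcal D\Sigma_3=\Sigma_1$ for $t>0$, and vanish like $(1-t)^3$ at $t=1$. Hence

$$\Sigma_2=\tfrac18\log^2t+\tfrac12\mathrm{Li}_2(1-t)+\tfrac12\log t,\qquad\Sigma_3=-\tfrac1{48}\log^3t .$$

Altogether,

$$f_I=f_B+\frac{1+t^2}{4t}\log t+\frac18\log^2t+\frac12\mathrm{Li}_2(1-t)-\frac\eta{12}\log^3t-(1+\eta)\zeta_2\log t .\tag{4.13}$$

For spin zero we also need $V=\tilde f_I$. We have $\tilde\Sigma_0=\hat B+1/X$, and

$$\tilde\Sigma_1=-CH-\tfrac12H^2+\tfrac12A+\tfrac34\zeta_2 .\tag{4.14}$$

To prove (4.14), note first that its right side is invariant under $L\to-1-L$. This follows from

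$$H_{-1-L}=H+\pi\cot\pi L,\qquad A(-1-L)=A+\frac{\pi^2\cos\pi L}{\sin^2\pi L}.$$

Both sides of (4.14) have the same poles and grow at most like $\log^2L$ away from them, so they differ by a constant. The constant vanishes, because on $L=-\frac12+i\nu$ both sides behave as $-\frac12(\log\nu+\gamma_E)^2+o(1)$. For the left side this follows from (2.5).

At $L=0$ we have $\tilde\Sigma_0=-1$ and $\tilde\Sigma_1=0$. Regularity there gives $\tilde\Sigma_2=(\tilde\Sigma_0+1)/X$ and $\tilde\Sigma_3=\tilde\Sigma_1/X$. Collecting terms,

$$\begin{aligned}V={}&-C\,\tau(L)+\Big(1-\frac{2\eta}X\Big)\Big(H^2-A-\frac32\zeta_2\Big)-\Big(1+\frac1X\Big)H\\&+\frac{1-\eta-2(1+\eta)\zeta_2}X+\frac1{X^2}.\end{aligned}\tag{4.15}$$

## 5 Conformal block expansion

Define $\mathcal N=\langle f_N\rangle$ and $\mathcal I=\langle f_I\rangle$, and let $V_0$ be the constant term of $V$ at $L=k$. For $l=0$, equation (3.8) gives

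$$\begin{aligned}h_0&=g-g^2(b_0+\tau_k)+g^3\big(b_0^2-2wb_1+2V_0+\mathcal N+2\mathcal I\big),\\h_1&=1/w-g^2\big(b_1+\partial_L\langle f_B\rangle+(1-\delta_{m,0})\,\omega\big).\end{aligned}$$

For $l>0$ it gives $h_0=-g^2\langle f_B\rangle+g^3(\mathcal N+2\mathcal I)$ and $h_1=1/w+O(g^2)$. Therefore

$$\gamma^{(3)}=w\big[\mathcal N+2\mathcal I+\delta_{l,0}(\mathcal S_N+\mathcal S_I)\big],\tag{5.1}$$

where

$$\mathcal S_N=b_0^2-wb_1,\qquad\mathcal S_I=2V_0+w\big(\partial_L\langle f_B\rangle+(1-\delta_{m,0})\,\omega\big).$$

It remains to insert (4.11), (4.13) and (4.15), and to use the integrals of appendix A.

**Spinning operators with $m>0$.**

$$\begin{aligned}\mathcal N={}&-\frac{\Lambda+2\sigma}x-\frac\Lambda X-\frac1{x^2}-\frac1{X^2}+\frac4D\Big[(1+\eta)Z-(1+2\eta)\sigma\Lambda-\eta\sigma^2\Big],\\\mathcal I={}&\frac{1-2\sigma}x+\frac{1+2\sigma}X-\frac1{x^2}-\frac1{X^2}\\&+\frac2D\Big[Z+\sigma^2-2(1-\eta)\sigma+4(1+\eta)\zeta_2\sigma+\tfrac{2\eta}3(2\sigma^3+\sigma_3)\Big].\end{aligned}\tag{5.2}$$

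The combination $\mathcal N+2\mathcal I$ is (1.2). For the leading trajectory of the $\Delta=2$ theory, with $j=(l+1)(l+2)$, it reduces to

$$\gamma^{(3)}_{0,l}=\frac{6H_{l+1}}{j(j-2)}-\frac{4(14j^3-16j^2+j+4)}{j^3(j-2)^2}.\tag{5.3}$$

**Spinning operators with $m=0$.** Here $\Delta=1$ and $n=0$. With $\bar S_{1,2}=\sum_{l<i<j}i^{-1}j^{-2}$,

$$\begin{aligned}\mathcal N&=\frac{H_l}x-\frac1{x^2}+\frac{8\bar S_{1,2}+6H_l\bar S_2+4\bar S_3}{2l+1},\\\mathcal I&=\frac1x-\frac1{x^2}+\frac{2\bar S_{1,2}+\bar S_3+2\bar S_4+8\zeta_2\bar S_2}{2l+1}.\end{aligned}\tag{5.4}$$

**Scalar operators.** For $m>0$,

$$\begin{aligned}\mathcal N={}&2H^2-2H+1+\zeta_2+2S_{-2}-\frac{4\eta H^2+8(1+\eta)S_{-2}}X-\frac1{X^2},\\\mathcal I={}&2H^2-4H+2-\frac1{X^2}\\&+\frac{1+(4\eta-2)H+2H^2-4S_{-2}+\frac{4\eta}3(2H^3+S_3)+8(1+\eta)\zeta_2H}X,\\\mathcal S_N={}&\Big(H+\frac\eta X\Big)^2-S_2+\frac{\zeta_2}2-\frac{\eta(2L+1)}{X^2},\\\mathcal S_I={}&2\Big(1-\frac{2\eta}X\Big)(H^2-S_2+S_{-2})-2\Big(1+\frac1X\Big)H\\&-\frac{2\eta+4(1+\eta)\zeta_2}X+\frac{(2L+1)(1+4\eta H)}{X^2}.\end{aligned}\tag{5.5}$$

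For $m=0$, (4.15) gives $V_0=2+\frac72\zeta_2+\zeta_3$, and with (4.7) we find

$$\begin{gathered}\mathcal N=1+\zeta_2+12\zeta_3,\qquad\mathcal I=2+3\zeta_3+22\zeta_4,\\\mathcal S_N=3+\zeta_2,\qquad\mathcal S_I=2+3\zeta_2+6\zeta_3 .\end{gathered}\tag{5.6}$$

**The remaining anomalous dimensions.** For $l=0$ and $L=2n+2\Delta-2>0$,

$$\begin{aligned}\gamma^{(3)}_{n,0}={}&9H^2-12H-3S_2+4S_{-2}+5+\tfrac32\zeta_2+\frac{(2L+1)(1-\eta+4\eta H)-2}{X^2}\\&+\frac1X\Big[\tfrac{8\eta}3(2H^3+S_3)+(4-8\eta)H^2+(10\eta-6)H+4\eta S_2\\&\qquad\quad-(16+12\eta)S_{-2}+2(1-\eta)+4(1+\eta)\zeta_2(4H-1)\Big].\end{aligned}\tag{5.7}$$

For $\Delta=1$ and $n=0$,

$$\gamma^{(3)}_{0,l>0}=\frac{2H_l+4}x-\frac6{x^2}+\frac{4\big(6\bar S_{1,2}+3H_l\bar S_2+3\bar S_3+2\bar S_4+8\zeta_2\bar S_2\big)}{2l+1},\tag{5.8}$$

$$\gamma^{(3)}_{0,0}=20+10\zeta_2+48\zeta_3+88\zeta_4 .\tag{5.9}$$

**The $O(N)$ model.** Consider the interaction $\lambda(\vec\phi^{\,2})^2/4!$. On a pair of fields in a given representation, the vertex acts as a number $u$. The argument of section 4.2 applies to each representation and gives

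$$\tilde F=-gu^2B+g^2(u^3B^2+2uc_BV),$$

where $c_B$ is the group factor of the crossed bubble.

A crossed-channel tensor with singlet and symmetric traceless eigenvalues $F_S$ and $F_T$ acts in the direct channel as $(F_S+\chi F_T)/N$. The value of $\chi$ is listed below. Applying this rule to $u^2$, $u^3$ and $uc_B$ gives $c_B$, $c_N$ and $c_I$.

| | singlet | symmetric traceless | antisymmetric (odd $l$) |
|---|---|---|---|
| $\chi$ | $(N+2)(N-1)/2$ | $(N-2)/2$ | $-(N+2)/2$ |
| $u$ | $(N+2)/3$ | $2/3$ | $0$ |
| $c_B$ | $(N+2)/3$ | $(N+6)/9$ | $(N+2)/9$ |
| $c_N$ | $(N+2)(N+8)/27$ | $(N^2+6N+16)/27$ | $(N+2)(N+4)/27$ |
| $c_I$ | $(N+2)(N+8)/27$ | $4(N+4)/27$ | $2(N+2)/27$ |

The anomalous dimensions are $\gamma^{(1)}=wu\,\delta_{l,0}$, $\gamma^{(2)}=-w(u^2b_0\delta_{l,0}+c_B\langle f_B\rangle)$ and

$$\gamma^{(3)}=w\big[c_N\mathcal N+2c_I\mathcal I+\delta_{l,0}(u^3\mathcal S_N+uc_B\mathcal S_I)\big].\tag{5.10}$$

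**Renormalisation scheme dependence.** A redefinition of $g$ at order $g^3$ adds a multiple of $\gamma^{(1)}$ to $\gamma^{(3)}$, so it affects only $l=0$. For $\Delta=1$ our coupling agrees at one loop with the coupling $g'$ of [3]. For $\Delta=2$ the relation is $g=g'-\frac{11}2g'^2+\dots$. In that scheme the third-order coefficient for $l>0$ is $\gamma^{(3)}-11\gamma^{(2)}$.

**Large twist.** For $l=0$ and large $L$, (4.8) and (5.7) give

$$\gamma=g+g^2(3H-1)+g^3(9H^2-12H+\text{const}),\qquad\frac{d\gamma}{dH}=3\gamma^2-6\gamma^3+\dots$$

The external legs are renormalised at the AdS scale, so $\gamma$ should run like the amputated flat space vertex. That vertex runs with $\beta-4g\gamma_\phi$. The known functions [18] are $\beta=3g^2-\frac{17}3g^3$ and $\gamma_\phi=g^2/12$, which indeed give $3g^2-6g^3$.

For $O(N)$, equation (5.10) gives the cubic coefficient $-(10N+44)/9$ in the flow of $\gamma/u$, in both even-spin representations. This again matches [18]. The two-loop renormalisation group coefficients were not used in the derivation.

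At fixed $l>0$,

$$\gamma^{(3)}_{n,l}=-\frac1{l(l+1)}\Big[6(H_L-H_l)-2+\frac3{l(l+1)}\Big]+o(1)\qquad(n\to\infty).\tag{5.11}$$

The independence of the boundary condition at large twist, noticed at one loop in [3], thus persists at two loops.

**Regge trajectories.** Let the lightest exchanged scalar have dimension $\Delta_*$ and squared OPE coefficient $a_*$. The lightcone bootstrap [19] predicts

$$\gamma_{0,l}\simeq-\frac{2a_*\,\Gamma(\Delta)^2\,\Gamma(\Delta_*)}{\Gamma(\Delta-\Delta_*/2)^2\,\Gamma(\Delta_*/2)^2\;l^{\Delta_*}} .$$

We take $a_*$ from the contact diagram and $\Delta_*$ from (4.8).

- For $\Delta=2$, $a_*=2+g/3$ and $\Delta_*=4+g+\frac{25}6g^2$. The prediction is $\gamma^{(3)}_{0,l}\simeq(6H_l-56)/l^4$, in agreement with (5.3).
- For $\Delta=1$, $a_*=2-4g$ and $\Delta_*=2+2g-4(1+\zeta_2)g^2$. The prediction is $\gamma^{(3)}_{0,l}\simeq(8H_l+16+16\zeta_2)/l^2$, in agreement with (5.8).

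## 6 Outlook

Through two loops, the double-trace data follow from three profiles, $f_B$, $f_N$ and $f_I$, integrated against a single function. Since (3.5) holds for complex $L$, it also contains the OPE coefficients.

We have not resolved the mixing with multi-trace operators for $n\ge\Delta$. Finding the individual eigenvalues at order $g^3$ requires the two-to-four particle matrix elements of the dilatation operator. At three loops, spinning and multi-trace operators enter the double discontinuity, and the correlator is no longer of the form (3.1). Other values of $\Delta$ can be approached at zero total momentum as well, with Bessel functions replacing the exponentials in (3.2).

## A Integrals at the double-trace poles

### A.1 Moments

Let $L-l=2m>0$. Then

$$\int_0^1dt\,t^sp=\frac{R(s)-1}D,\qquad R(s)=\prod_{i=l+1}^L\frac{i-s}{i+s}.\tag{A.1}$$

Indeed, both sides are rational in $s$ and vanish at infinity. Both have simple poles at $s=-i$ with residues

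$$\frac{(-1)^{i-l-1}(L+i)!}{D\,(l+i)!\,(i-l-1)!\,(L-i)!}.$$

Expanding at $s=0$ gives $\int p=0$ and

$$\int p\log t=-\frac{2\sigma}D,\qquad\int p\log^2t=\frac{4\sigma^2}D,\qquad\int p\log^3t=-\frac{4(2\sigma^3+\sigma_3)}D .$$

Put $\rho=2\sigma+1/x-1/X$. For $l>0$, expanding at $s=\mp1$ gives

$$\int\frac pt=\frac1x,\quad\int pt=-\frac1X,\quad\int\frac{p\log t}t=-\frac{X\rho}{xD},\quad\int pt\log t=-\frac{x\rho}{XD}.$$

### A.2 Logarithms and dilogarithms of $1-t$

Write $U[f]=D\int pf$ and $\Theta=\Lambda+2H_L$, and define $M=\sum_{j\ge1}(R(j)-1+D/j)$. We prove

$$\begin{gathered}U[\log(1-t)]=2(\Theta-H_L),\qquad U[\mathrm{Li}_2(1-t)]=Z,\\M=D(\Theta-1),\qquad U[\log t\log(1-t)]=-2\sigma\Lambda .\end{gathered}\tag{A.2}$$

The proof is by induction on $m$ at fixed $J$, and it holds for real $l$. At $m=0$ we have $R=1$, and both sides of each identity vanish.

A superscript $+$ denotes the value at $(L+1,l-1)$. With $a=L+1$,

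$$\sigma^+-\sigma=\frac1a+\frac1l,\qquad\Theta^+-\Theta=\frac2{a-l},\qquad\Lambda^+-\Lambda=\frac{2l}{a(a-l)}.$$

Define $K(s)=R(s)/[(a+s)(l+s)]$ and $q(s)=(a^2-s^2)K(s)$. The product (A.1) gives

$$R^+-R=-2(a+l)sK,\qquad R^++R=2(al+s^2)K,\qquad q(s+1)=(l^2-s^2)K(s).$$

Thus $(a^2-l^2)K(s)=q(s)-q(s+1)$, and sums of $K$ telescope. We have $q(1)=l/a$, $q'(1)=-(\sigma+\sigma^+)\,l/a$, and $q(s)=-1+(a^2-l^2)/s+\dots$ at large $s$. Therefore

$$\sum_{j\ge1}K(j)=\frac1{a(a-l)},\qquad\sum_{j\ge1}K'(j)=-\frac{l(\sigma+\sigma^+)}{a(a^2-l^2)} .$$

*First identity.* We have $U[\log(1-t)]=-\sum_j(R(j)-1)/j$. Its increment is $2(a+l)\sum K=4/(a-l)-2/a$, as required.

*Second identity.* We have $U[\mathrm{Li}_2(1-t)]=\sum_j\partial_s[(R-1)/s]_{s=j}$. Its increment is $-2(a+l)\sum K'=(\Lambda^+-\Lambda)(\sigma+\sigma^+)$, which is the summand of $Z$.

*Third identity.* For $m=1$, partial fractions give $M/D=H_{l+1}+1=\Theta-1$. For $m\ge1$, put $T(s)=-2s-2\big(s+\frac l{a-l}\big)q(s)$. The relations above give

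$$\frac{R^+-1}{D^+}-\frac{R-1}D=\frac{T(s)-T(s+1)}{4m(m+1)(a+l)} .$$

Summing over $s\ge1$ shows that $M/D$ increases by $2/(a-l)$, as $\Theta$ does.

*Fourth identity.* Sum the relation $2alK/s=(R^++R)/s+(R^+-R)/(a+l)$ over $s\ge1$. The first and third identities give $2al\sum K(j)/j=-(\Lambda+\Lambda^+)$. Hence $U[\mathrm{Li}_2(t)]$ increases by $(\sigma^+-\sigma)(\Lambda+\Lambda^+)$. Adding the increment of $Z$ gives $U[\mathrm{Li}_2(t)]+Z=2\sigma\Lambda$. The reflection formula for the dilogarithm completes the proof.

Two more integrals follow from (A.2). Let $d(s)=\int t^s(1-t)p=(R(s)-R(s+1))/D$. Then

$$R(s)=[X-s(s+1)]\,d(s),\qquad R(s+1)=[x-s(s+1)]\,d(s).$$

Summation by parts and (A.2) give, as $j_*\to\infty$,

$$\sum_{j=1}^{j_*}j\,d(j)=\Theta-H_{j_*}+o(1),\qquad\sum_{j=1}^{j_*}\frac{R(j)}j=H_{j_*}-2(\Theta-H_L)+o(1).$$

We also have $\sum_{j\ge1}d(j)=-1/X$. Expanding $\log(1-t)$ in powers of $t$, we obtain

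$$\int p\,\frac{1-t}t\log(1-t)=\frac\Lambda x,\qquad\int p\,(1-t)\log(1-t)=\frac\Lambda X+\frac1{X^2}.\tag{A.3}$$

### A.3 The cases $l=0$ and $m=0$

For $l=0$, (A.1) has a pole at $s=-1$, which (2.4) removes. The finite parts are

$$\int\frac pt=1-2H,\qquad\int\frac{p\log t}t=2H^2-2\Big(1+\frac1X\Big)H+1 .$$

Further, $\int pt\log t=-1/X^2$, $\sigma=H$ and $\Lambda=0$. In (A.3) we take the limit $\Lambda/x\to\partial_l\Lambda=-2A$.

To evaluate $Z$, let $\mathcal P_L=P_L(1-2t)$, so that $p=-\mathcal P_L'/X$. Integration by parts and $t\to1-t$ give, for even $L$,

$$Z=\int_0^1\frac{dt}t\,(\mathcal P_L-1)\log(1-t).$$

The Legendre functions satisfy

$$\frac{\mathcal P_L-\mathcal P_{L-1}}t=\frac{(\mathcal P_L+\mathcal P_{L-1})'}L .\tag{A.4}$$

Applying (A.4) twice shows that the integral changes by $-2(-1)^L/L^2$ from $L-1$ to $L$. Hence $Z=-2S_{-2}$.

For $m=0$ we have $(2l+1)p=t^l/(1-t)$. The integrals of $\log^qt$, $\log t\log(1-t)$ and $\mathrm{Li}_2(1-t)$ against $t^l/(1-t)$ are, respectively,

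$$(-1)^qq!\,\bar S_{q+1},\qquad H_l\bar S_2+\bar S_3,\qquad\bar S_{1,2}.$$

The first and third follow by expanding $1/(1-t)$, and the second by differentiating Euler's beta integral. The other terms of the profiles contain a factor $1-t$, or reduce to these by partial fractions.

## B The spin-zero bubble at complex dimension

For complex $L$ define

$$\mathcal J_1=\int_0^1dt\,\mathcal P_L,\qquad\mathcal J_0=\int_0^1dt\,\frac{\mathcal P_L-1}t,\qquad\mathcal J_{-1}=\int_0^1dt\,\frac{\mathcal P_L-1+Xt}{t^2}.$$

Integration by parts with the prescription (2.4) gives

$$\langle f_B\rangle_{L,0}=-1-\frac{\mathcal J_{-1}+\mathcal J_1-1+2\eta\mathcal J_0}X .$$

Near $t=1$ we have $\mathcal P_L\simeq\frac{\sin\pi L}\pi[\log(1-t)+\varphi]$. Integrating the Legendre equation $(t(1-t)\mathcal P_L')'=-X\mathcal P_L$ against $1$ and against $1/t$ yields

$$\mathcal J_1=\frac{\sin\pi L}{\pi X},\qquad\mathcal J_{-1}=-X(\mathcal J_0+2)+\frac{\sin\pi L}\pi .$$

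By (A.4), $\mathcal J_0(L)-\mathcal J_0(L-1)=-2/L+2\sin(\pi L)/(\pi L^2)$. Therefore

$$\mathcal J_0=-2H+\frac{2\sin\pi L}\pi A ,$$

because the difference of the two sides is periodic in $L$, vanishes at $L=0$, and has a limit as $L\to\infty$. This proves the first formula in (4.5).

For the second, evaluate (3.4) at $(L,l)=(0,k)$ and write $\mathcal Q=Q_k(2/t-1)$. The hypergeometric function becomes proportional to $\partial_t\mathcal Q$. With $X=k(k+1)$,

$$\mathcal E(0,k)=\frac{16g^2}X\int_0^1dt\,f_B\,\partial_t\mathcal Q=\frac{4g^2}X\int_0^1dt\,\mathcal Q\Big(\frac1{t^2}+\frac{2\eta}t+1\Big).$$

The three integrals are

$$\int\frac{\mathcal Q}{t^2}=\frac1{2X},\qquad\int\frac{\mathcal Q}t=A(k),\qquad\int\mathcal Q=\frac12-XA(k).$$

The middle one follows from $(Q_k+Q_{k-1})/(y+1)=(Q_k-Q_{k-1})'/k$ and its decay at large $k$. The other two follow from the Legendre equation. Their combination gives $\mathcal E(0,k)=-2g^2\omega(k)$.
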